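# The price of power in response-adaptive clinical trials with binary outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trade-off between patient benefit and power is determined asymptotically for two-arm *response-adaptive* (RA) trials with binary outcomes. A design with $n$ participants must control the type I error at every null parameter. At every alternative, it may lose at most $\varepsilon$ in power relative to *equal randomization* (ER) with Fisher's exact test. The best such design is shown to have $(\kappa+o(1))L^2$ more expected failures than the unconstrained Bayes-optimal procedure, where $L=\log\min(1/\varepsilon,\sqrt n)\to\infty$. The constant $\kappa$ is explicit and equals $1/6$ for the uniform prior. Three applications follow. For fixed $\varepsilon>0$, the price of power is bounded in the trial size. For $\varepsilon\ge n^{-1/2}$, the same asymptotic price buys a test that is exact under arbitrary time trends. For $\varepsilon=0$, the minimal Bayes regret is asymptotically $5/4$ times its unconstrained value.

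## 1 Introduction

The *randomized controlled trial* owes much of its standing to two guarantees. Under *equal randomization* (ER), a treatment effect can be tested with high power, and the type I error is controlled even if the prognosis of participants drifts during recruitment. The participants pay for these guarantees, since on average half of them receive the inferior treatment.

A *response-adaptive* (RA) procedure (Thompson, 1933) uses earlier outcomes to favour the better treatment. The procedure with the most expected successes under a prior is found by *dynamic programming* (DP). Its regret in a trial of size $n$ is of order $\log^2 n$ (Lai, 1987), against order $n$ for ER, but computations show that its power is poor (Williamson et al., 2017). How much of this gain must be given up to recover the guarantees of ER is a central question in the debate on RA designs (Robertson et al., 2023). Earlier work approaches it from three directions:

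- **Constrained optimisation.** Cheng and Berry (2007), Williamson et al. (2017) and Yao et al. (2021) keep the allocation probabilities away from zero, which makes the regret linear in $n$. Baas, Braaksma and Boucherie (2024) constrain type I error and power directly, in a *constrained Markov decision process* (CMDP). Their constraints are averages over priors, and they raise the problem of guarantees at all parameter values. Besendorfer et al. (2026) calibrate a parametric family of designs numerically over an interval of nulls.

- **Tests adapted to a given procedure.** Baas, Jacko and Villar (2025) construct exact tests for RA designs. Randomization tests (Simon and Simon, 2011) also remain exact under time trends, but can lose much power (Villar et al., 2018; Robertson et al., 2023).

- **Sequential and bandit methods.** Robbins and Siegmund (1974) and Degenne et al. (2019) combine adaptive allocation with error guarantees when the sample size is random. Li et al. (2021) move towards ER when the effect appears small. Kundu et al. (2026) study a smooth rule that retains local power, with linear exposure to the inferior arm at a fixed effect. For estimation, precision is known to conflict with low regret (Simchi-Levi and Wang, 2023; Ma et al., 2026).

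To our knowledge, the cost of a power constraint that holds at every parameter value has not been determined, even in order of magnitude. The present paper finds it, with the sharp constant, over all RA procedures and all tests. If the power may fall short of that of ER by at most $\varepsilon$, the minimal number of expected failures in excess of DP is
$$(\kappa+o(1))\,\log^2\min(1/\varepsilon,\sqrt n),\qquad \kappa=\int_0^1u(1-u)f(u,u)\,du,$$
where $f$ is the prior density (Theorem 12). The error term is uniform in $n$.

For fixed $\varepsilon$, this is a bounded difference between two quantities of order $\log^2 n$, so it cannot be obtained from their first-order asymptotics. The proof uses three new ingredients:

- an inequality that localises the regret of an arbitrary procedure (Lemma 4);
- a proof that near-maximal power forces balanced groups under the null (Lemma 8);
- a second-order bound on the power lost by a randomization test (Theorem 11).

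The change of measure in Lemma 5 follows Lai and Robbins (1985), and the boundary $\log(n/t)$ is due to Lai (1987). Strict interim boundaries that leave the final test intact go back to Haybittle (1971).

Section 2 describes the model. Section 3 formulates and solves the constrained problem. Section 4 gives three applications, and Section 5 discusses limitations and open questions.

## 2 Model and operating characteristics

### 2.1 Two-arm trials with binary outcomes

Each of $n$ participants is allocated in turn to the control arm $\mathrm C$ or the developmental arm $\mathrm D$, and the outcome is observed at once. Let $\theta=(\theta_{\mathrm C},\theta_{\mathrm D})\in[0,1]^2$. The $k$-th participant on arm $a$ has outcome $Y_{a,k}$. Under $\mathbb P_\theta$ these outcomes are independent Bernoulli$(\theta_a)$ variables, and $\hat\theta_{a,k}$ is the mean of the first $k$.

A procedure $\pi$ chooses each allocation from the history and auxiliary randomness. A test $\varphi\in[0,1]$ is a function of the final history and that randomness. A design is a pair $(\pi,\varphi)$. The final numbers of allocations and successes are $N_a$ and $S_a$, and $S=S_{\mathrm C}+S_{\mathrm D}$. The subscripts $-$ and $+$ denote the inferior and superior arm.

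We write $\mathbb P_u$ for $\mathbb P_{(u,u)}$. For $y\in\{0,1\}^n$, let $\mathbb P_y$ be the law under which participant $t$ has outcome $y_t$ on either arm. Mixtures of the laws $\mathbb P_y$ describe the null hypothesis under arbitrary time trends, and include every $\mathbb P_u$.

A procedure can be *replayed* partway through a trial. It is run from its first step on the stored outcomes, and a new participant is allocated only when it asks for an outcome not yet observed. The replay ends once $n$ participants have been allocated. If an arm had $k$ participants beforehand, and the replayed procedure alone would give it $k'$, then it ends with at most $\max(k,k')$.

### 2.2 Operating characteristics

The prior has a continuous density $f$ on $[0,1]^2$ with $f(\theta)\ge c\prod_a(\theta_a(1-\theta_a))^A$ for some $c>0$ and $A\ge0$. This covers independent Beta priors with parameters at least one. The level $\alpha\in(0,1)$ is fixed, and $z=\Phi^{-1}(1-\alpha/2)$.

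- **Bayes regret.** This is
$$R(\pi)=\int(\theta_+-\theta_-)\,\mathbb E^\pi_\theta[N_-]\,f(\theta)\,d\theta .$$
Differences in $R$ are differences in the expected number of failures. The minimum $R_n^*$ is attained by DP.

- **Rejection rate.** This is $\mathbb E_\theta^\pi[\varphi]$. Our benchmark is ER, with independent fair coins, followed by the equal-tailed version of Fisher's exact test. Let $X$ be the number of participants on arm $\mathrm D$ in a uniformly chosen subset of size $S$. It is hypergeometric, with mean $SN_{\mathrm D}/n$ and variance
$$\sigma^2=\frac{S(n-S)N_{\mathrm C}N_{\mathrm D}}{n^2(n-1)} .$$
Fisher's p-value is $p=\min\{1,2\Pr(X\le S_{\mathrm D}),2\Pr(X\ge S_{\mathrm D})\}$, and $\mathbb P_y^{\mathrm{ER}}(p\le s)\le s$ for all $y$ and $s\ge0$. We put $Q_n(\theta)=\mathbb P^{\mathrm{ER}}_\theta(p\le\alpha)$.

## 3 Patient benefit under testing constraints

### 3.1 Formulation of the problem

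For $\varepsilon\in[0,1)$, consider
$$\begin{aligned}&\inf_{\pi,\varphi}\ R(\pi)\\ &\text{s.t.}\quad \mathbb E^\pi_u[\varphi]\le\alpha\quad\forall u\in[0,1],\\ &\phantom{\text{s.t.}}\quad \mathbb E^\pi_\theta[\varphi]\ge Q_n(\theta)-\varepsilon\quad\forall\theta\in[0,1]^2 .\end{aligned}\tag{1}$$
This is a pointwise counterpart of the CMDP-T problem of Baas, Braaksma and Boucherie (2024), in which the test is optimised as well. Its value is $R_n(\varepsilon)$. Let $R_n^{\mathrm{tr}}(\varepsilon)\ge R_n(\varepsilon)$ be the value when the first constraint is strengthened to $\mathbb E_y^\pi[\varphi]\le\alpha$ for all $y$. The benchmark is feasible for both problems.

Below, $\eta>0$ is a sufficiently small number, which is sent to zero after all other limits. Constants $c,C$ and $O(\cdot)$ depend only on $f$, $\alpha$ and any subscripts shown.

We use variance-stabilising coordinates. Let $v(u)=u(1-u)$ and $\omega(u)=\arcsin(2u-1)$, so that $\omega'=v^{-1/2}$. For $\theta$ off the diagonal, put
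$$x=\omega(\theta_-),\qquad \rho=\omega(\theta_+)-x,\qquad \lambda=\log(n\rho^2),\qquad \nu=\tfrac12\rho^2N_- ,$$
and let $b$ be the distance from $x$ to $\{\omega(0),\omega(1)\}$. Note that $\rho<4$ and $\nu\le e^\lambda$. On each side of the diagonal, $(x,\lambda)$ determines $\theta$, and
$$R(\pi)=\int\mathbb E^\pi_\theta[\nu]\,d\mu,\qquad d\mu=w\,dx\,d\lambda,\qquad w=f(\theta)\sqrt{v(\theta_-)v(\theta_+)}\,\frac{\theta_+-\theta_-}{\rho}.$$
The weight $w$ is bounded, and $w\ge cb^{4A+3}$ if $\rho\le b/2$. As $\rho\to0$ it converges uniformly to $f(u,u)v(u)^{3/2}$, where $u=\theta_-$. The integral of this limit over $x$ is $\kappa$.

Call $\theta$ *regular* if $\rho\le\eta b$, and *central* if in addition $\theta\in[2\eta,1-2\eta]^2$. A point that is not central has $b<C\sqrt\eta$ or $\rho>\eta^2$. Sets on which $\rho$ is bounded below have $\mu$-measure bounded in $n$. Hence, for $g\ge0$,
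$$\begin{aligned}\int g(\lambda)\,d\mu&\le(2\kappa+\eta)\int g\,d\lambda+C_\eta\sup g,\\ \int_{\text{not central}}g(\lambda)\,d\mu&\le C\sqrt\eta\int g\,d\lambda+C_\eta\sup g .\end{aligned}\tag{2}$$

Let $d$ be the Bernoulli Kullback–Leibler divergence and $r=|\omega(u)-\omega(u')|$. Then
$$d(u,u')\ge r^2/4,\qquad d(u,u')=(1+O(\eta))\,r^2/2 .\tag{3}$$
The first relation always holds, because Jensen's inequality gives $d\ge-2\log\cos(r/2)$. The second holds if $\theta$ is regular and $\omega(u),\omega(u')$ lie within $3\rho$ of $x$. Indeed, $d(u,u')=\int_u^{u'}(s-u)v(s)^{-1}ds$, and $v$ varies by a factor $1+O(\eta)$ on this range. We also use Chernoff's bound
$$\mathbb P_\theta\big(k\,d(\hat\theta_{a,k},\theta_a)\ge s\big)\le2e^{-s}.\tag{4}$$

### 3.2 A monitoring routine

Draw $n$ fair coins in advance. With the outcomes $Y_{a,k}$, they define a *shadow* ER trial, which has $\tilde N_{a,t}$ allocations to arm $a$ among its first $t$ participants. To *read* an outcome not yet observed, we allocate a real participant to that arm. Define the likelihood ratio statistic
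$$\Gamma(k_{\mathrm C},k_{\mathrm D})=\min_u\sum_ak_a\,d(\hat\theta_{a,k_a},u),$$
with $\Gamma=0$ if a sample is empty. The *looks* are the terms not exceeding $\eta n/5$ of the sequence $t_0=m$, $t_{j+1}=\lceil(1+\eta)t_j\rceil$.

**Algorithm 1.** *Inputs:* $\eta$, an integer $1\le m\le\eta n/5$, and thresholds $\ell(t)>0$.

1. If $\min_a\tilde N_{a,n}<n/4$, go to step 3.
2. At each look $t$, in increasing order:
   - Read the outcomes of the first $t$ shadow participants, in order. Set $\beta_t=1/2$ if their success rate lies in $[\eta,1-\eta]$, and $\beta_t=6$ otherwise.
   - If $\Gamma(\tilde N_{\mathrm C,t},\tilde N_{\mathrm D,t})\ge\beta_t\ell(t)$, raise an *alarm*, and enlarge the sample of the arm with the higher mean by reading its first $\lceil t/\eta\rceil$ outcomes.
   - If an alarm was raised at this look and the enlarged table has $\Gamma\ge\ell(t)$, *certify* the arm with the higher mean in that table and stop.
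3. Read the outcomes of all $n$ shadow participants, in order.

Until the first alarm, the real allocations equal the coins. Since $\lceil t/\eta\rceil\le n/4$, only outcomes of the shadow trial are read. So if no arm is certified, the final table is that of the shadow trial.

**Lemma 1.** *Let $\psi(s)=4(1+s)e^{-s}$.*

*(i) Under any $\mathbb P_\theta$, the probability that look $t$ certifies an arm that is not strictly superior is at most $2\psi(\ell(t))$.*

*(ii) Under $\mathbb P_y$, the probability that the first alarm occurs at look $t$ is at most $\psi(\beta_t\ell(t))$, with $\beta_t$ computed from $y_1,\dots,y_t$.*

*Proof.* The variable in (4) is stochastically dominated by $\log2$ plus a standard exponential. A sum of two independent such variables therefore reaches $s$ with probability at most $\psi(s)$.

(i) Given the coins, there are two possible enlarged tables. If the empirical leader is not strictly superior, the segment from the pair of sample means to $\theta$ meets the diagonal. Using the meeting point as $u$ gives $\Gamma\le\sum_ak_ad(\hat\theta_{a,k_a},\theta_a)$.

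(ii) Allocate the first $t$ participants by the coins, and let $s=y_1+\dots+y_t$. The numbers $U$ of successes and $V$ of failures on arm $\mathrm D$ are independent binomials with parameter $1/2$. The statistic $\Gamma$ is $t$ times the empirical mutual information of the table, so it is symmetric in rows and columns. Hence $\Gamma\le s\,d(U/s,\frac12)+(t-s)\,d(V/(t-s),\frac12)$. ∎

**Lemma 2.** *Let $M$ be the number of outcomes of the inferior arm read by Algorithm 1. Suppose that $\ell^*\ge1$, that $\ell(t)\le\ell^*+\eta t\rho^2$ at all looks $t\ge\rho^{-2}$, and that $e^\lambda\ge C_\eta\ell^*$ for a large enough $C_\eta$. Then*
$$M\le\max\{m,\ 2(K\ell^*+\xi)/\rho^2\},\qquad \mathbb P_\theta(\xi>s)\le C_\eta e^{-c_\eta s},$$
*where $\xi\ge0$, $K=1+C\eta$ for central $\theta$, and $K=C$ otherwise. Moreover, look $t$ certifies the inferior arm with probability at most $Ce^{-c\eta^2t\rho^2}$.*

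*Proof.* Call look $t$ good if, for both arms,
$$|\tilde N_{a,t}-t/2|\le\eta t/2\quad\text{and}\quad|\omega(\hat\theta_{a,k})-\omega(\theta_a)|\le\eta\rho\ \text{ for }k\in\{\tilde N_{a,t},\lceil t/\eta\rceil\}.$$
By Hoeffding's inequality, (3) and (4), a look is bad with probability at most $Ce^{-c\eta^2t\rho^2}$. At a good look only the superior arm can be enlarged or certified, which proves the last claim.

Let $T$ be the last bad look. Set $T=0$ if there is none, and $T=n$ if step 2 is skipped. The looks grow geometrically, and skipping has probability at most $2e^{-n/8}$. Thus $\mathbb P_\theta(\rho^2T>s)\le C_\eta e^{-c_\eta s}$.

At a good look the transformed means are at least $(1-2\eta)\rho$ apart. The minimiser in $\Gamma$ lies between the means, and
$$k_1r_1^2+k_2r_2^2\ge\frac{k_1k_2}{k_1+k_2}(r_1+r_2)^2 .$$
By (3), the two statistics in step 2 are therefore at least $gt\rho^2/8$ and $gt\rho^2/4$, where $g=1/3$ in general. For central $\theta$ we may take $g=1-C\eta$, and then $\beta_t=1/2$. It follows that a good look, if reached, certifies whenever $t\ge q:=4K'\ell^*/\rho^2$, with $K'\ge1$ of the form claimed for $K$. By assumption, $q\le\eta n/20$.

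Let $t'$ be the first term of $(t_j)$ above $\max(q,T)$. Either $t'=m$ or $t'\le(1+\eta)\max(q,T)+1$. If $t'$ is a look, the routine stops by $t'$, and
$$M\le\max\{(1+\eta)t'/2,\ \lceil T/\eta\rceil\}.$$
Otherwise $\eta n/5<t'\le2\max(q,T)$, so $M\le n\le10T/\eta$. In both cases the claim holds with $\xi=C\rho^2(1+T/\eta)$. ∎

### 3.3 Properties of procedures with low regret

We first bound the regret that remains once $m$ outcomes of each arm are available.

**Lemma 3.** *Let $m$ be a positive integer and $\Lambda=\log(n/m)$. There is a procedure $\pi_m$ such that, as $\Lambda\to\infty$,*
$$\int\tfrac12\rho^2\,\mathbb E_\theta^{\pi_m}[(N_--m)^+]\,d\mu\le(\kappa+o(1))\Lambda^2 .$$
*In particular, $R_n^*\le(\kappa+o(1))\log^2n$.*

*Proof.* Run Algorithm 1 with $\ell(t)=(1+\eta)\log(n/t)$, and give the certified arm to all remaining participants. If $W$ is the event that the inferior arm is certified, then $(N_--m)^+\le(M-m)^++n\mathbb I(W)$.

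For a large constant $\lambda_\eta$, the region $\lambda\le\lambda_\eta$ contributes $O_\eta(1)$. Elsewhere Lemma 2 applies with $\ell^*=(1+\eta)\lambda$, so
$$\tfrac12\rho^2\,\mathbb E_\theta[(M-m)^+]\le\mathbb E_\theta\big[(K\ell^*+\xi-\tfrac12e^{\lambda-\Lambda})^+\big].$$
This is at most $K\ell^*+C_\eta$ for $\lambda\le\Lambda+2\log\Lambda$, and at most $C_\eta\exp(-c_\eta e^{\lambda-\Lambda})$ for larger $\lambda$. By (2), its integral is at most $(\kappa+O(\sqrt\eta))\Lambda^2+O_\eta(\Lambda\log\Lambda)$.

By Lemmas 1 and 2, the probability of a wrong certificate at look $t$ is bounded both by $C_\eta(t/n)^{1+\eta/2}$ and by $Ce^{-c\eta^2t\rho^2}$. A weighted geometric mean gives the bound $C_\eta(t/n)e^{-c_\eta t\rho^2}$. Summing over the looks,
$$n\rho^2\,\mathbb P_\theta(W)\le C_\eta\exp(-c_\eta e^{\lambda-\Lambda}),$$
whose integral over $\lambda\ge\lambda_\eta$ is $O_\eta(\Lambda)$. Now let $\eta\to0$ slowly. The last claim is the case $m=1$. ∎

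The next lemma makes additive comparisons with DP possible. It shows that the regret of a procedure near the diagonal is controlled by its total suboptimality, with no dependence on $n$.

**Lemma 4.** *For a procedure $\pi$, let $\Xi=R(\pi)-R_n^*$, and put*
$$\mathcal Z(\Lambda)=\{\lambda\le\Lambda,\ b\ge\Lambda^{-3}\},\qquad G(\Lambda)=\int_{\mathcal Z(\Lambda)}\mathbb E^\pi_\theta[\nu]\,d\mu .$$
*The following hold uniformly in $\pi$ and $n$.*

*(i) $G(\Lambda)\le C(\Xi+\Lambda^2)$ for all $\Lambda\ge1$.*

*(ii) $G(\Lambda)\le(1+o(1))(\Xi+\kappa\Lambda^2)$ as $\Lambda\to\infty$ with $\Lambda\le\frac12\log n$.*

*Proof.* Let $\Lambda\le\frac12\log n$ be large. Put $\Lambda'=\Lambda+\sqrt\Lambda$ and $m=\lceil ne^{-\Lambda-2\sqrt\Lambda}\rceil$. Follow $\pi$ until both arms have $m$ participants, and then replay $\pi_m$. Let $\bar N$ be the number of inferior allocations at the switch, or at the end if there is no switch.

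The new procedure makes at most $\bar N+(N_-^{\pi_m}-m)^+$ inferior allocations, and its regret is at least $R_n^*$. Using $\bar N\le N_-^\pi$ outside $\mathcal Z(\Lambda)$, and Lemma 3, we obtain
$$G(\Lambda)\le\Xi+(\kappa+o(1))\Lambda^2+\int_{\mathcal Z(\Lambda)}\tfrac12\rho^2\,\mathbb E_\theta[\bar N]\,d\mu .\tag{5}$$

Let $N'$ count the inferior allocations that $\pi$ makes while the superior arm has fewer than $m$ participants. Then $\bar N\le m+N'$, and $N'$ depends on the superior arm only through its first $m$ outcomes.

For $\theta=(x,\lambda)\in\mathcal Z(\Lambda)$, take $\theta'=(x,\lambda')$ on the same side of the diagonal, with $\lambda'\in[\Lambda'-1,\Lambda']$. Its gap satisfies $\rho\le\rho'\le e^{-\Lambda/3}$ and $m\rho'^2\le2e^{-\sqrt\Lambda}$. The log-likelihood ratio of $\theta$ to $\theta'$ for those $m$ outcomes is a sum of independent terms, each with range at most $C\rho'\Lambda^3$ and $\mathbb P_\theta$-mean at most $C\rho'^2$. By Hoeffding's inequality, it exceeds $1$ with probability at most $\exp(-ce^{\sqrt\Lambda}\Lambda^{-6})\le e^{-2\Lambda}$. Hence $\mathbb E_\theta[N']\le e\,\mathbb E^\pi_{\theta'}[N_-]+ne^{-2\Lambda}$, and so
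$$\tfrac12\rho^2\,\mathbb E_\theta[\bar N]\le Ce^{\lambda-\Lambda'}\big(\mathbb E^\pi_{\theta'}[\nu]+1\big).$$

Average over $\lambda'$ and integrate over $\mathcal Z(\Lambda)$. We have $w(\theta)\le C$, $w(\theta')\ge c\Lambda^{-C}$ and $\theta'\in\mathcal Z(\Lambda')$. The integral in (5) is therefore at most $C\Lambda^Ce^{-\sqrt\Lambda}(G(\Lambda')+1)$, which gives
$$G(\Lambda)\le\Xi+(\kappa+o(1))\Lambda^2+o(1)\,G(\Lambda').\tag{6}$$

For $\Lambda>\frac12\log n$ with $\Lambda\ge1$, Lemma 3 gives $G(\Lambda)\le\Xi+R_n^*\le\Xi+C\Lambda^2$. Let $H=\sup_{\Lambda\ge\Lambda_0}G(\Lambda)/(\Xi+\Lambda^2)$, which is finite because $G\le n$. For a large constant $\Lambda_0$, the two bounds give $H\le C+H/2$. As $G$ is increasing, this proves (i). Inserting (i) into (6) proves (ii). ∎

**Lemma 5.** *There is a constant $C_0$ for which $s(\Lambda)=(1-C_0\eta)\Lambda$ has the following property. Let $\theta$ be regular, and obtain $\theta'$ by moving the coordinate $x$ of its inferior arm to a point of $[x+\rho,x+(1+\eta)\rho]$. For every procedure, every $\Lambda>0$ and every event $F\subseteq\{\nu\le s(\Lambda)\}$ determined by the trial, with $\nu$ defined by $\theta$,*
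$$\mathbb P_\theta(F)\le e^{(1-\eta)\Lambda}\,\mathbb P_{\theta'}(F)+2e^{-c\eta^2\Lambda}.$$

*Proof.* The event $F$ depends on the changed arm only through its first $k=\lfloor2s(\Lambda)/\rho^2\rfloor$ outcomes, and we may assume $k\ge1$. Their log-likelihood ratio is at most $k\,d(\hat\theta_{-,k},u')$, where $u'$ is the new success probability. By (3) and (4), $|\omega(\hat\theta_{-,k})-x|\le\eta\rho$ outside an event of probability at most $2e^{-c\eta^2\Lambda}$. In that case (3) bounds the log-likelihood ratio by $(1+C\eta)s(\Lambda)$. Take $C_0=C+1$. ∎

Lemmas 4 and 5 together show that DP samples the inferior arm often enough for our purposes. No knowledge of the structure of DP is needed.

**Lemma 6.** *Let $\mathcal W$ be the set of regular $\theta$ with $\lambda\ge1$ and $b\ge\lambda^{-3}$. For all $n$,*
$$\int_{\mathcal W}\lambda\,\mathbb P_\theta^{\mathrm{DP}}\big(\nu\le s(\lambda)\big)\,d\mu\le C_\eta .$$

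*Proof.* Bounded values of $\lambda$ contribute $O(1)$, so let $\lambda\in[j,j+1]$ with $j$ large. Move $x$ to $x+(1+\eta)\rho$. The resulting $\theta'$ lies on the other side of the diagonal, with coordinates $(x+\rho,\lambda+2\log\eta)$.

On $F=\{\nu\le s(\lambda)\}$ we have $N_-\le2\lambda e^{-\lambda}n\le n/2$. The arm that is inferior under $\theta'$ then receives at least $n/2$ participants. By Markov's inequality and Lemma 5,
$$\mathbb P_\theta(F)\le4\eta^{-2}e^{-\eta\lambda}\,\mathbb E_{\theta'}[\nu]+2e^{-c\eta^2\lambda},$$
where $\nu$ on the right is defined by $\theta'$.

The map $\theta\mapsto\theta'$ is injective and preserves $dx\,d\lambda$. Also $\theta'\in\mathcal Z(2j+2)$ and $w(\theta')\ge cj^{-C}$. By Lemma 4(i) with $\Xi=0$, the range $\lambda\in[j,j+1]$ contributes at most $C_\eta j^Ce^{-c_\eta j}$, which is summable. ∎

Integrate $\mathbb E_\theta[\nu]\ge s(\lambda)-\lambda\mathbb P_\theta(\nu\le s(\lambda))$ over the set where $\theta_+\in[\eta,1-\eta]$ and $\sqrt{\log n}\le\lambda\le(1-\eta)\log n$. With Lemma 3, this recovers the formula of Lai (1987) for the present priors:
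$$R_n^*=(\kappa+o(1))\log^2n .\tag{7}$$

### 3.4 Properties of designs with high power

We use two published results.

- If $n\ge2$ martingale differences are bounded by $1$ and have constant conditional variance $v>0$, their standardised sum is within $C_vn^{-1/2}\log n$ of $\Phi$ in Kolmogorov distance, with $C_v=O(v^{-3/2})$ (Bolthausen, 1982, Theorem 2).
- A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov, 1982). It is therefore unimodal and satisfies the Berry–Esseen bound $C/\sigma$.

Put $e_n=n^{-1/2}\log^2n$ and
$$Z_u=\frac{(S_{\mathrm D}-uN_{\mathrm D})-(S_{\mathrm C}-uN_{\mathrm C})}{\sqrt{nv(u)}},\qquad \theta(u,h)=\Big(u-h\sqrt{v(u)/n},\ u+h\sqrt{v(u)/n}\Big).$$
Let $\mathcal G_u=\{|S-nu|\le\sqrt n\log n\}$ and $\mathcal G'=\{|N_{\mathrm D}-n/2|\le\sqrt n\log n\}$. The event $\mathcal G_u$ fails with probability $O(1/n)$ under $\mathbb P_u$ for every procedure. Under ER, both events fail with probability $O(1/n)$ at every $\theta(u,h)$.

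**Lemma 7.** *Let $\tau\in(0,1/2)$ and $u\in[\tau,1-\tau]$.*

*(i) For every procedure, $\sup_s|\mathbb P_u(Z_u\le s)-\Phi(s)|=O_\tau(e_n)$.*

*(ii) On $\mathcal G_u\cap\mathcal G'$, $p=2\Phi(-|Z_u|)+O_\tau(e_n)$.*

*(iii) On $\mathcal G_u$, for $h=O_\tau(\log n)$,*
$$\log\frac{d\mathbb P_{\theta(u,h)}}{d\mathbb P_u}=hZ_u-\frac{h^2}2+O_\tau\big(h^2n^{-1/2}\log n\big).$$

*Proof.* Write $y_t$ for the outcome of participant $t$.

(i) The numerator of $Z_u$ is a sum of martingale differences $\pm(y_t-u)$ with conditional variance $v(u)$.

(ii) On the stated event, $\sigma^2=\frac14nv(u)(1+O_\tau(e_n))$, and
$$2(S_{\mathrm D}-SN_{\mathrm D}/n)=\sqrt{nv(u)}\,Z_u-(S/n-u)(N_{\mathrm D}-N_{\mathrm C}).$$
The standardised value of $S_{\mathrm D}$ is thus $Z_u(1+O_\tau(e_n))+O_\tau(e_n)$. Apply the Berry–Esseen bound.

(iii) The likelihood ratio is $\prod_t\big(1\pm h(y_t-u)/\sqrt{nv(u)}\big)$, with the plus sign on arm $\mathrm D$. Expand the logarithm and use $\sum_t(y_t-u)^2=nv(u)+(1-2u)(S-nu)$. ∎

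**Lemma 8.** *Let $(\pi,\varphi)$ be feasible for (1), let $u\in[\tau,1-\tau]$ and $B>0$, and put*
$$F_u=\Big\{\min_aN_a\le n/4,\ \ \max_a|S_a-uN_a|\le B\sqrt n\Big\}.$$
*Then $\mathbb P^\pi_u(F_u)\le C_{\tau,B}(\varepsilon+e_n)$.*

*Proof.* Let $g(s)=e^{-1/2}\cosh(\min(|s|,2z))$, and let $Z$ be standard normal. Under ER at $\theta(u,\pm1)$, the statistic $Z_u$ is an i.i.d. sum with mean $\pm1$ and variance $1-1/n$. Lemma 7(ii) and the Berry–Esseen theorem give
$$1-Q_n(\theta(u,\pm1))=\mathbb E[g(Z)\mathbb I(|Z|\le z)]+O_\tau(e_n).$$
By Lemma 7(iii), the average type II error of $(\pi,\varphi)$ at these two points is at least $\mathbb E_u[(1-\varphi)g(Z_u)]-O_\tau(e_n)$. The two constraints in (1) therefore imply
$$\mathbb E_u[(1-\varphi)g(Z_u)+\varphi g(z)]\le\mathbb E[\min(g(Z),g(z))]+\varepsilon+O_\tau(e_n).$$
By Lemma 7(i), we may replace $Z$ by $Z_u$ on the right. After subtraction, the integrand is $(1-\varphi)(g(Z_u)-g(z))^++\varphi(g(z)-g(Z_u))^+$. Hence
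$$\mathbb E_u[V_u]\le C_\tau(\varepsilon+e_n),\qquad V_u=(1-\varphi)\mathbb I(|Z_u|\ge2z)+\varphi\,\mathbb I(|Z_u|\le z/2).\tag{8}$$

On $F_u$, the test cannot agree with $Z_{u'}$ for all nearby $u'$. To see this, put
$$\zeta=\tfrac z2\sqrt{v(\tau/2)},\qquad u_i=u+i\zeta/\sqrt n,\qquad |i|\le\lceil(4B+2z)/\zeta\rceil .$$
We may take $n$ so large that all $u_i$ lie in $[\tau/2,1-\tau/2]$. On $F_u$, the numbers $\sqrt{v(u_i)}Z_{u_i}$ form an arithmetic progression. Its step has absolute value in $[\zeta/2,\zeta]$, and its middle term lies in $[-2B,2B]$. So some index has $|Z_{u_i}|\le z/2$ and another has $|Z_{u_i}|\ge2z$, which gives $\sum_iV_{u_i}\ge1$.

On $F_u$ we also have $|S-nu|\le2B\sqrt n$, so $d\mathbb P_u/d\mathbb P_{u_i}\le\exp(n\,d(S/n,u_i))\le C_{\tau,B}$. Applying (8) at each $u_i$ completes the proof. ∎

The case $\varepsilon=0$ requires a uniform bound on the conservativeness of the benchmark.

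**Lemma 9.** *For all large $n$ and all $u\in[0,1]$, $Q_n(u,u)\le\alpha-cn^{-1/2}$.*

*Proof.* Under ER and $\mathbb P_u$, the variables $N_{\mathrm D}$ and $S$ are independent. It suffices to treat a fixed value $N_{\mathrm D}=k\in[n/3,2n/3]$. Let $X_s$ be the hypergeometric variable for $S=s$, and let $U_s(j)=\Pr(X_s\ge j)$. Let $a(s)$ be the largest value of $U_s$ not exceeding $\alpha/2$. Given $S=s$, the rejection probability is at most $\alpha/2+a(s)$.

Suppose $a(s)=U_s(j)\ge\alpha/4$, so that $0<s<n$. For $i\in\{j-1,j\}$, both $\Pr(X_s\ge i)$ and $\Pr(X_s\le i)$ are at least $\alpha/4$. As $\operatorname{Var}X_s\le n-s$, Chebyshev's inequality gives $|i-sk/n|\le C\sqrt{n-s}$. By unimodality, the probabilities decrease away from $i$ on one side. That side has mass at least $\alpha/8$ within $C\sqrt n$ of the mean. Hence $\Pr(X_s=i)\ge cn^{-1/2}$.

Obtain $X_{s+1}$ from $X_s$ by drawing one more participant. Given $X_s=i$, the count rises with probability
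$$\frac{k-i}{n-s}=\frac kn+O\big((n-s)^{-1/2}\big).$$
Both $j-1$ and $j$ are in the support of $X_s$. So the probabilities of rising from $j-1$ and of staying at $j$ are also at least $1/(n-s)$. The two estimates together bound these probabilities below by a constant. Therefore, for some $c_1\in(0,\alpha/4]$,
$$U_{s+1}(j)\ge a(s)+c_1n^{-1/2},\qquad U_{s+1}(j+1)\le a(s)-c_1n^{-1/2},$$
and so $|a(s+1)-a(s)|\ge c_1n^{-1/2}$.

Call $s$ tight if $a(s)>\alpha/2-c_1n^{-1/2}$. No two consecutive values are tight, and neither $0$ nor $n$ is tight. For $0<s<n$, binomial probabilities satisfy $q_s^2\le4q_{s-1}q_{s+1}$, and hence $q_s\le q_{s-1}+q_{s+1}$. Thus $S$ is tight with probability at most $2/3$, and the claim follows. ∎

### 3.5 Solution of the problem

Throughout this section, $L=\log\min(1/\varepsilon,\sqrt n)$, with $1/0=\infty$. Limits are taken as $L\to\infty$, uniformly in $n$ and $\varepsilon$.

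**Theorem 10.** *Every design feasible for (1) satisfies $R(\pi)-R_n^*\ge(\kappa-o(1))L^2$.*

*Proof.* Let $u=\theta_+\in[\eta,1-\eta]$ and $\sqrt L\le\lambda\le L$. Then $\rho\le n^{-1/4}$. For large $L$, such points are regular and lie in $\mathcal Z(L)$, and their $\mu$-measure is at least $(2\kappa-O(\eta))L$.

On $\{\nu\le s(L)\}$, we have $N_-\le2Le^{-\lambda}n\le n/4$ and $(\theta_+-\theta_-)N_-\le L/\rho\le\sqrt n$. Each $S_a-\theta_aN_a$ is the final value of a centred martingale with variance at most $n/4$. With $B=1+\eta^{-1/2}$, Chebyshev's inequality gives $\mathbb P_\theta(\{\nu\le s(L)\}\setminus F_u)\le\eta/2$. Lemma 5 with $\theta'=(u,u)$ and Lemma 8 now yield
$$\mathbb P_\theta(\nu\le s(L))\le\eta/2+C_\eta e^{(1-\eta)L}(\varepsilon+e_n)+2e^{-c\eta^2L}.$$
Since $\varepsilon\le e^{-L}$ and $e^L\le\sqrt n$, this is at most $\eta$ for large $L$. Hence $G(L)\ge(2\kappa-O(\eta))L^2$. Lemma 4(ii) gives $\Xi\ge(\kappa-O(\eta)-o(1))L^2$. ∎

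The matching procedure $\pi^\circ$ runs Algorithm 1 with
$$m=\lceil4L/\eta^2\rceil,\qquad \ell(t)=(1+\eta)L+\min\{\log t,\ 4\log\log(n/t)\}.$$
After a certificate, it continues with DP from the current state.

Put $J=0$ if an arm is certified, and $J=p$ otherwise. We use two tests:

- $\varphi^\circ=\mathbb I(J\le\alpha)$.
- $\varphi^{\mathrm{tr}}$ is the randomization test based on $J$. Given the observed outcome sequence $y$, it rejects if $J<j(y)$, and with some probability if $J=j(y)$. The threshold $j(y)$ and this probability are chosen so that $\mathbb E_y[\varphi^{\mathrm{tr}}]=\alpha$.

**Theorem 11.** *Fix $\eta$ and let $L$ be sufficiently large.*

*(i) $R(\pi^\circ)-R_n^*\le(\kappa+O(\sqrt\eta))L^2+O_\eta(L^{3/2})$.*

*(ii) If $\varepsilon\le n^{-1/2}$, then $\mathbb E_u[\varphi^\circ]\le\alpha$ for all $u$, and $\mathbb E_\theta[\varphi^\circ]\ge Q_n(\theta)$ for all $\theta$.*

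*(iii) If $\varepsilon\ge n^{-1/2}$, then $\mathbb E_\theta[\varphi^{\mathrm{tr}}]\ge Q_n(\theta)-\varepsilon$ for all $\theta$.*

*Proof.* **(i)** Continuing with DP is at least as good as replaying DP. Hence
$$R(\pi^\circ)-R_n^*\le\int\mathbb E_\theta\big[(\tfrac12\rho^2M-\nu^{\mathrm{DP}})^+\big]\,d\mu .$$
The integrand is at most $e^\lambda$, so the region $\lambda<\frac32\log L$ contributes $O(L^{3/2})$. Elsewhere, since $\log t\le\log(1/(\eta\rho^2))+\eta t\rho^2$, Lemma 2 applies with
$$\ell^*=(1+\eta)L+\min\{4\log\lambda,\ \log(1/(\eta\rho^2))\}.$$
It gives $\frac12\rho^2M\le\frac12\rho^2m+K\ell^*+\xi$. The first term integrates to at most $m=O_\eta(L)$.

Two small regions each contribute $O_\eta(L)$ to the integral of $\mathbb E_\theta[K\ell^*+\xi]$:

- For $\theta$ not regular, $x$ ranges over a set of length at most $2\rho/\eta$, and $d\lambda=2\,d\rho/\rho$. Use the second term of the minimum.
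- For $b<\lambda^{-3}$, the range of $x$ has length at most $2\lambda^{-3}$. Use the first term of the minimum.

The remaining points lie in $\mathcal W$. There,
$$\begin{aligned}(K\ell^*+\xi-\nu^{\mathrm{DP}})^+\le{}&\big(K(1+\eta)L-s(\lambda)+\eta\lambda\big)^+\\&+(4K\log\lambda+\xi-\eta\lambda)^++\lambda\,\mathbb I(\nu^{\mathrm{DP}}\le s(\lambda)).\end{aligned}$$
By (2), the first term integrates to at most $(\kappa+O(\sqrt\eta))L^2+O_\eta(L)$. The expectations of the other two integrate to $O_\eta(1)$, by the tail bound on $\xi$ and by Lemma 6.

**(ii)** For this part and the next, put $\gamma=e^{-L/2}/L$, so that $\gamma\ge n^{-1/3}$. The looks grow geometrically and $\psi(s)\le C_\eta e^{-s/(1+\eta/2)}$. Hence
$$2\sum_t\psi(\beta\ell(t))\le C_\eta e^{-\beta L(1+\eta)/(1+\eta/2)}\le\gamma^{2\beta},\qquad\beta\in\{\tfrac12,1,6\}.\tag{9}$$
The test $\varphi^\circ$ rejects exactly when an arm is certified or Fisher's test rejects in the shadow trial. By Lemma 1(i) and (9),
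$$\mathbb E_\theta[\varphi^\circ]\ge Q_n(\theta),\qquad\mathbb E_u[\varphi^\circ]\le Q_n(u,u)+\gamma^2 .\tag{10}$$
If $\varepsilon\le n^{-1/2}$, then $\gamma^2=o(n^{-1/2})$, and Lemma 9 proves the claim.

**(iii)** Now $\varepsilon=e^{-L}$. Let $\chi=\varphi^\circ-\varphi^{\mathrm{tr}}$. On the diagonal, $\varphi^{\mathrm{tr}}$ has rejection rate $\alpha\ge Q_n$. By (10), it suffices to show $\mathbb E_\theta[\chi]\le\varepsilon$ off the diagonal.

Under $\mathbb P_y$, the procedure agrees with ER on the same coins unless an alarm occurs. By Lemma 1(ii) and (9),
$$\big|\mathbb P_y(J\le s)-\mathbb P_y^{\mathrm{ER}}(p\le s)\big|\le\mathbb P_y(\text{alarm})\le\gamma .\tag{11}$$
Thus $j(y)\ge\alpha-\gamma\ge\alpha/2$. Consequently, on $\{\chi\ne0\}$ no arm is certified, the final table is the shadow table, and $p\ge\alpha/2$. By Chebyshev's inequality, on this event,
$$(S_{\mathrm D}-SN_{\mathrm D}/n)^2\le CS(n-S)/n .\tag{12}$$
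Let $u=(\theta_{\mathrm C}+\theta_{\mathrm D})/2$. We distinguish three cases.

*Case 1: $\theta_+-\theta_-\ge n^{-1/2}\log n$.* If both groups have size at least $n/4$, then (12) forces the sample means to be within $Cn^{-1/2}$ of each other. Hoeffding's inequality for the shadow trial gives $\mathbb P_\theta(\chi\ne0)=O(1/n)$.

*Case 2: both $\theta_a\le\eta/2$, or both $\theta_a\ge1-\eta/2$.* By the Azuma–Hoeffding inequality, except with probability $C_\eta e^{-2L}$, the running means of $y$ avoid $[\eta,1-\eta]$ at all $t\ge m$. For such $y$ every $\beta_t$ in Lemma 1(ii) equals $6$. The two tests are nested given $y$, so (9) and (11) give
$$\mathbb E_y[\chi^+]=(\mathbb E_y[\varphi^\circ]-\alpha)^+\le\gamma^{12}\le e^{-6L}.$$

Let $F_a=N_a-S_a$ and $F=n-S$. With $q=\theta_{\mathrm D}/(2u)$ and $q'=(1-\theta_{\mathrm D})/(2-2u)$,
$$\frac{d\mathbb P_\theta}{d\mathbb P_u}=(2q)^{S_{\mathrm D}}(2-2q)^{S_{\mathrm C}}(2q')^{F_{\mathrm D}}(2-2q')^{F_{\mathrm C}}.$$
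Maximise over $q$ and $q'$, and use $d(r,\frac12)\le(2r-1)^2$. With $0/0=0$, the logarithm of this ratio is at most
$$\frac{(S_{\mathrm D}-S_{\mathrm C})^2}S+\frac{(F_{\mathrm D}-F_{\mathrm C})^2}F=\frac{(N_{\mathrm D}-N_{\mathrm C})^2}n+\frac{4n}{SF}\Big(S_{\mathrm D}-\frac{SN_{\mathrm D}}n\Big)^2 .$$
On $\{\chi\ne0\}$ the last term is at most $C$, by (12). In the shadow trial, the term before it exceeds $4L$ with probability at most $2e^{-2L}$. Hence $\mathbb E_\theta[\chi]\le C_\eta e^{-2L}+Ce^{4L}e^{-6L}$.

*Case 3: all other $\theta$.* Here $u\in[\eta/4,1-\eta/4]$ and $\theta=\theta(u,h)$ with $h=O_\eta(\log n)$. On $\mathcal G=\mathcal G_u\cap\mathcal G'$, the hypergeometric atoms are $O_\eta(n^{-1/2})$. For $y\in\mathcal G_u$ and $0\le s<1$, we therefore have $\mathbb P_y^{\mathrm{ER}}(p\le s)=s-O_\eta(n^{-1/2})$. By (11), for such $y$, $\chi$ vanishes outside the band $\{|J-\alpha|\le2\gamma\}$, and the band has $\mathbb P_y$-probability $O(\gamma)$.

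On the intersection of the band with $\mathcal G$, Lemma 7(ii) gives $|Z_u|=z+O_\eta(\gamma)$. The function $s\mapsto e^{hs-h^2/2}$ and its derivative are bounded on $|s|\le z+1$, uniformly in $h$. So Lemma 7(iii) gives
$$\frac{d\mathbb P_\theta}{d\mathbb P_u}=\exp\big(hz\operatorname{sign}(Z_u)-h^2/2\big)+O_\eta(\gamma).$$

Reversing all coins while holding $y$ fixed preserves $\mathbb P_u$, $J$ and $\chi\mathbb I(\mathcal G)$. On $\{\chi\ne0\}$ it changes the sign of $Z_u$. The event $\{\chi\ne0\}\setminus\mathcal G$ has probability $O(1/n)$ under both laws, since the final table is then the shadow table. Therefore
$$\mathbb E_\theta[\chi]=e^{-h^2/2}\cosh(hz)\,\mathbb E_u[\chi]+O_\eta(\gamma^2).$$
The factor in front is positive and bounded, and $\mathbb E_u[\chi]\le\gamma^2$ by (10). Hence $\mathbb E_\theta[\chi]\le C_\eta\gamma^2$.

In each case the bound is $o(\varepsilon)$, uniformly in $\theta$. ∎

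Theorems 10 and 11, with $\eta\to0$, give the main result.

**Theorem 12.** *As $L=\log\min(1/\varepsilon,\sqrt n)\to\infty$, uniformly in $n$ and $\varepsilon$,*
$$R_n(\varepsilon)-R_n^*=(\kappa+o(1))L^2\qquad(\varepsilon\ge0),$$
$$R_n^{\mathrm{tr}}(\varepsilon)-R_n^*=(\kappa+o(1))L^2\qquad(\varepsilon\ge n^{-1/2}),$$
*where $\kappa=\int_0^1u(1-u)f(u,u)\,du$.*

## 4 Applications

### 4.1 Application 1: A fixed tolerance on power

The values of both problems are non-increasing in $\varepsilon$ and at most $n$. Theorem 12 therefore gives, for every $\varepsilon>0$,
$$\sup_n\big(R_n^{\mathrm{tr}}(\varepsilon)-R_n^*\big)<\infty .$$
Exact type I error control, together with power within $\varepsilon$ of ER everywhere, costs a bounded number of expected failures however large the trial is. For the uniform prior, $n\ge\varepsilon^{-2}$ and small $\varepsilon$, that number is asymptotically $\frac16\log^2(1/\varepsilon)$, whatever the level $\alpha$. In contrast, a fixed positive lower bound on the allocation probabilities, or on the proportion in each group, costs order $n$ failures.

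The upper bound in problem (1) does not depend on the choice of Fisher's test. Let $\varphi_0$ be any level-$\alpha$ test for ER, applied to the shadow trial, and let $\varepsilon\ge n^{-1/2}$. Under $\pi^\circ$, the test
$$\frac{\alpha}{\alpha+\gamma^2}\max\{\varphi_0,\ \mathbb I(\text{an arm is certified})\}$$
has level $\alpha$. It loses at most $\gamma^2/\alpha=o(\varepsilon)$ in power relative to $\varphi_0$.

### 4.2 Application 2: Robustness to time trends

The two lines of Theorem 12 have the same constant. Exactness under all time trends therefore adds nothing to the leading term of the price. With (7), for $0<a\le1/2$,
$$\lim_{n\to\infty}\frac{R_n^{\mathrm{tr}}(n^{-a})}{R_n^*}=\lim_{n\to\infty}\frac{R_n(n^{-a})}{R_n^*}=1+a^2 .$$
The equality comes from two factors of two that cancel. ER gathers evidence at half the best rate per inferior allocation, a factor familiar from Garivier et al. (2016). However, the power lost by the randomization test is quadratic in the probability of leaving ER under the null. So only half of the required evidence has to be gathered under ER.

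### 4.3 Application 3: No loss of power

For $\varepsilon=0$, Theorem 12 and (7) give
$$\lim_{n\to\infty}\frac{R_n(0)}{R_n^*}=\frac54$$
for every prior considered and every level. Matching the power of the benchmark at all parameter values raises the minimal regret by one quarter, asymptotically.

There is also a version without a prior. Theorem 11(ii) does not depend on the allocations made after a certificate. We may therefore replay UCB1 instead of continuing with DP. That rule satisfies $\mathbb E_\theta[N_-]\le8\log n/(\theta_+-\theta_-)^2+5$ (Auer et al., 2002), and Lemma 2 gives $\mathbb E_\theta[M]=O_{\theta,\eta}(\log n)$. For all large $n$, the resulting design has level $\alpha$ and is at least as powerful as the benchmark at every $\theta$. At each fixed alternative it gives the inferior treatment to $O(\log n)$ participants in expectation, instead of $n/2$.

## 5 Discussion

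This paper determined the asymptotic cost, in expected failures, of exact type I error control and near-benchmark power at every parameter value. For a fixed tolerance the cost is bounded, because the two objectives conflict only for effects of order $n^{-1/2}$. Such effects have prior probability of order $n^{-1/2}$, and balanced allocation then costs order $\sqrt n$ failures. For larger effects, DP already collects nearly all the data that a test needs.

The results are asymptotic. The constants in Algorithm 1 were chosen for the proofs, and no claim is made about small trials. The design suggests a family with few parameters that could be tuned by the exact recursions used for CMDP procedures.

Power here is the two-sided rejection rate, evaluated without a trend. The additional rejections of $\varphi^\circ$ point in the wrong direction with probability at most $\gamma^2$, by Lemma 1. The constant $5/4$ reflects the discreteness of the equal-tailed Fisher test, and other benchmarks may have other constants at $\varepsilon=0$. The results do not extend to estimation at the precision of ER, which requires linear regret (Simchi-Levi and Wang, 2023; Ma et al., 2026).

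Several questions remain open. One is the value of $R_n^{\mathrm{tr}}(0)$. Another is the price of robustness to selection bias, where prognosis may depend on predictable allocations; the laws $\mathbb P_y$ do not cover this. Extensions to delayed outcomes and to more than two arms would also be of interest.

## References

Auer, P., Cesa-Bianchi, N. and Fischer, P. (2002). Finite-time analysis of the multiarmed bandit problem. *Machine Learning* 47, 235–256.

Baas, S., Braaksma, A. and Boucherie, R. J. (2024). Constrained Markov decision processes for response-adaptive procedures in clinical trials with binary outcomes. arXiv:2401.15694.

Baas, S., Jacko, P. and Villar, S. S. (2025). Exact statistical analysis for response-adaptive clinical trials: a general and computationally tractable approach. *Computational Statistics & Data Analysis* 211, 108207.

Besendorfer, P., Villar, S. and Jaki, T. (2026). Design calibration and finite-sample inference for Bayesian response-adaptive randomization with normal outcomes and unknown variances. arXiv:2612.36611.

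Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Annals of Probability* 10, 672–688.

Cheng, Y. and Berry, D. A. (2007). Optimal adaptive randomized designs for clinical trials. *Biometrika* 94, 673–689.

Degenne, R., Nedelec, T., Calauzènes, C. and Perchet, V. (2019). Bridging the gap between regret minimization and best arm identification, with application to A/B tests. arXiv:1810.04088.

Garivier, A., Kaufmann, E. and Lattimore, T. (2016). On explore-then-commit strategies. *Advances in Neural Information Processing Systems* 29.

Haybittle, J. L. (1971). Repeated assessment of results in clinical trials of cancer treatment. *British Journal of Radiology* 44, 793–797.

Kundu, S., Dey, M. and Biswas, A. (2026). Randomized adaptive sequential allocation and the limits of bounded exposure to inferior treatments. arXiv:2611.02012.

Lai, T. L. (1987). Adaptive treatment allocation and the multi-armed bandit problem. *Annals of Statistics* 15, 1091–1114.

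Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics* 6, 4–22.

Li, T., Nogas, J., Song, H. et al. (2021). Algorithms for adaptive experiments that trade-off statistical analysis with reward: combining uniform random assignment and reward maximization. arXiv:2112.08507.

Ma, W., Cai, T. T. and Wei, Y. (2026). Optimal regret–inference tradeoffs in bandits: a geometric characterization. arXiv:2612.06557.

Robbins, H. and Siegmund, D. (1974). Sequential tests involving two populations. *Journal of the American Statistical Association* 69, 132–139.

Robertson, D. S., Lee, K. M., López-Kolkovska, B. C. and Villar, S. S. (2023). Response-adaptive randomization in clinical trials: from myths to practical considerations. *Statistical Science* 38, 185–208.

Simchi-Levi, D. and Wang, C. (2023). Multi-armed bandit experimental design: online decision-making and adaptive inference. *Proceedings of AISTATS*.

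Simon, R. and Simon, N. R. (2011). Using randomization tests to preserve type I error with response adaptive and covariate adaptive randomization. *Statistics & Probability Letters* 81, 767–772.

Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. *Biometrika* 25, 285–294.

Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. *Theory of Probability and Its Applications* 27, 734–743.

Villar, S. S., Bowden, J. and Wason, J. (2018). Response-adaptive designs for binary responses: how to offer patient benefit while being robust to time trends? *Pharmaceutical Statistics* 17, 182–197.

Williamson, S. F., Jacko, P., Villar, S. S. and Jaki, T. (2017). A Bayesian adaptive design for clinical trials in rare diseases. *Computational Statistics & Data Analysis* 113, 136–153.

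Yao, J., Brunskill, E., Pan, W., Murphy, S. and Doshi-Velez, F. (2021). Power constrained bandits. arXiv:2004.06230.
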